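\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Adj}{\mathbb{B}}
\newcommand{\AdjG}{\mathbb{B}^G}
\newcommand{\Comp}{\mathbb{K}}
\newcommand{\KET}[1]{{\lvert#1\mathclose{\rangle\!\rangle}}}
\newcommand{\BRAKET}[2]{{\mathopen{\langle\!\langle}#1\mid#2\mathclose{\rangle\!\rangle}}}
\newcommand{\braket}[2]{{\langle#1\mid#2\rangle}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\si}{{\mathrm{si}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\defeq}{\mathrel{:=}}
\newcommand{\Cred}{C^\ast_{\mathrm{r}}}
\newcommand{\Hils}{\EuScript{H}}
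\newcommand{\Kils}{\EuScript{K}}
\newcommand{\E}{\EuScript{E}}
\newcommand{\F}{\EuScript{F}}
\newcommand{\EL}{\EuScript{L}}
\newcommand{\RC}{\EuScript{R}}

\begin{document}
\title[Asymptotically proper group actions]{Equivariant Hilbert modules and
asymptotically proper group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a locally compact group $G$ act on a $C^\ast$-algebra $B$, with reduced
crossed product $A$. By a theorem of Meyer, a Hilbert $A$-module amounts to an
equivariant Hilbert $B$-module together with a dense, complete, relatively
continuous subspace. We determine exactly when such a subspace always exists
and is unique, so that the two kinds of Hilbert modules form equivalent
categories. The condition is that, for all $a,b\in A$, the norm $\|axb\|$
tends to zero as the support of a contraction $x\in C_c(G,B)$ moves to
infinity. Nothing is assumed about $G$ or $B$.

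For discrete groups, the condition holds iff the action on the primitive ideal
space is proper, and also iff all equivariant Hilbert modules are
square-integrable. Both equivalences fail for general groups. We also
characterize the actions for which the subspace is unique whenever it exists.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $G$ be a locally compact group that acts on a $C^\ast$-algebra $B$. If $G$
is compact, then equivariant Hilbert modules over $B$ are the same as Hilbert
modules over the crossed product. This fact lies behind the Green--Julg
theorem. For general $G$, put $A\defeq\Cred(G,B)$ and $\EL\defeq L^2(G,B)$.
There is still a functor
\begin{equation}\label{eq:functor}
  \F\mapsto\F\otimes_A\EL
\end{equation}
from Hilbert $A$-modules to equivariant Hilbert $B$-modules. The purpose of
this article is to find all actions for which it is an equivalence of
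$C^\ast$-categories.

Building on work of Rieffel \cite{rieffel:proper,rieffel:si} and
Exel~\cite{exel}, Meyer~\cite{meyer} identified what this functor forgets. A
vector $\xi$ in an equivariant Hilbert module $(\E,\gamma)$ is
\emph{square-integrable} iff the map
$$
\KET{\xi}\colon C_c(G,B)\to\E,\qquad
\KET{\xi}f\defeq\int_G\gamma_g(\xi)\cdot f(g)\,dg,
$$
has an adjointable extension to $\EL$. The module is \emph{square-integrable}
iff the space $\E_\si$ of such vectors is dense. A subspace
$\RC\subseteq\E_\si$ is \emph{relatively continuous} iff
$\BRAKET{\xi}{\eta}\defeq\KET{\xi}^\ast\KET{\eta}$ lies in $A$ for all
$\xi,\eta\in\RC$. It is \emph{complete} iff it is a $C_c(G,B)$-submodule that
is closed for the norm $\norm{\xi}+\norm{\KET{\xi}}$. The main theorem
of~\cite{meyer} says that Hilbert $A$-modules $\F$ are equivalent to pairs
$(\E,\RC)$ with $\RC$ dense, complete, and relatively continuous. The
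generalized fixed point algebra of such a pair is $\Comp(\F)$.

In general, $\RC$ need not exist and need not be unique. Meyer proves existence
and uniqueness if $B$ is \emph{spectrally proper}, that is, if $G$ acts
properly on the primitive ideal space of $B$. Then \eqref{eq:functor} is an
equivalence, a consequence that he attributes to Kasparov and Skandalis. The
theory has since been related to Fell bundles~\cite{buss-meyer}, compared with
Rieffel's original notion of properness~\cite{buss-echterhoff}, and extended to
quantum groups~\cite{buss} and twisted actions~\cite{huang}. To our knowledge,
spectral properness has remained the most general sufficient condition for
group actions, and no necessary and sufficient condition has been given.

We call $B$ \emph{asymptotically proper} iff for all $a,b\in A$ and
$\varepsilon>0$ there is a compact subset $\Omega\subseteq G$ such that
\begin{equation}\label{eq:ap}
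  \norm{axb}\le\varepsilon\norm{x}
  \qquad\text{for all $x\in C_c(G,B)$ that vanish on $\Omega$.}
\end{equation}
Both norms are taken in $A$. Our main result, Theorem~\ref{the:main}, is that
\emph{the functor~\eqref{eq:functor} is an equivalence if and only if $B$ is
asymptotically proper}. Thus \eqref{eq:ap} is the exact condition under which
$\RC$ can be removed from Meyer's theorem. We need no countability,
amenability, or exactness assumption.

Spectrally proper algebras satisfy~\eqref{eq:ap} with $\varepsilon=0$ for
dense sets of $a$ and $b$. But the new class is strictly larger. It contains an
action of $\R^2$ on the compact operators, and an action of $\Z\times\T$ whose
orbits in the spectrum are those of an irrational rotation
(Section~\ref{sec:counter}). The difference is explained by tensor products:
$B$ is spectrally proper iff $B\otimes D$ is asymptotically proper for every
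$G$-$C^\ast$-algebra $D$.

For discrete groups we prove a strong converse to Meyer's result. If all
equivariant Hilbert $B$-modules are square-integrable, then $B$ is spectrally
proper (Theorem~\ref{the:discrete}). One might expect that square-integrability
of all modules implies asymptotic properness for every group. This is false. We
construct an action of a totally disconnected group for which all modules are
square-integrable, while one of them has no non-zero relatively continuous
subspace.

Uniqueness of $\RC$ can be characterized separately. It holds for all modules
iff a certain inequality between the operator norm and the $L^2$-norm holds
(Theorem~\ref{the:unique}). For discrete groups, this is a bound on the return
times of orbits in the spectrum (Proposition~\ref{pro:returns}). We do not
decide whether, for non-discrete groups, the existence of $\RC$ in all modules
already forces uniqueness.

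The sufficiency of~\eqref{eq:ap} rests on a self-improvement. No rate of decay
is assumed. But if $a$ and $b$ are obtained by functional calculus away from
zero, then iteration yields a decay that beats the volume growth of $G$. This
step was suggested by Halmos's notion of capacity~\cite{halmos}. It produces a
relatively continuous subspace in every module, and we prove its density by
means of the standard form of a von Neumann algebra. For the necessity, a
gliding hump argument turns the failure of~\eqref{eq:ap} into an almost
orthogonal sequence in $A$, which we use to deform the inner product of $\EL$.

\section{Some conventions}
\label{sec:conventions}

We write $\beta$ for the action on $B$ and call equivariant Hilbert
$B$-modules \emph{Hilbert $B,G$-modules}. Their morphisms are the equivariant
adjointable operators, denoted by $\AdjG$. Representations are non-degenerate.
The letter $C$ stands for constants that may change from line to line.

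As in~\cite{meyer}, the involution contains no modular function. For
$x,y,f\in C_c(G,B)$,
\begin{align*}
  (xy)(g)&=\int_G x(s)\beta_s\bigl(y(s^{-1}g)\bigr)\,ds,&
  x^\ast(g)&=\beta_g\bigl(x(g^{-1})\bigr)^\ast,\\
  (xf)(g)&=\int_G\beta_g\bigl(x(g^{-1}s)\bigr)f(s)\,ds,&
  (\gamma_gf)(s)&=\beta_g\bigl(f(g^{-1}s)\bigr).
\end{align*}
Here $x,y$ are viewed as elements of $A\subseteq\AdjG(\EL)$ and $f$ as a vector
in $\EL$. To an operator $x\in C_c(G,B)$ we associate the vector
$\check x(g)\defeq\beta_g(x(g^{-1}))$. Besides the operator norm $\norm{x}$ and
the supremum norm $\norm{x}_\infty$, we use
$$
\norm{x}_2\defeq\norm{\check x}_\EL,\qquad
\norm{x}_I\defeq\max\Bigl\{\int_G\norm{x(g)}\,dg,\
\int_G\norm{x(g^{-1})}\,dg\Bigr\}.
$$
Let $L^I$ be the completion of $C_c(G,B)$ in the last norm. Multiplication by
$\Delta^{-1/2}$ embeds it contractively in the usual Banach $\ast$-algebra
$L^1(G,B)$, on which the regular representation is faithful. Hence
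$L^I\subseteq A$, and each covariant representation integrates to a contractive
$\ast$-representation of $L^I$.

A Hilbert $B,G$-module is a non-degenerate, contractive right $L^I$-module by
$$
\xi\ast x\defeq\int_G\gamma_g\bigl(\xi\cdot x(g^{-1})\bigr)\,dg.
$$
For $x,y\in C_c(G,B)$, Section~4 of~\cite{meyer} gives
\begin{equation}\label{eq:formulas}
\begin{gathered}
  \xi\ast x=\KET{\xi}\check x,\qquad
  \KET{\xi\ast x}=\KET{\xi}x,\qquad
  x\check y=\check x\ast y=(xy)^\vee,\\
  (x^\ast y)(g)=\braket{\check x}{\gamma_g\check y}.
\end{gathered}
\end{equation}
The letter $K$ always denotes a self-adjoint element of $C_c(G,B)$. The last
formula and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:sup}
  \norm{KxK}_\infty\le\norm{K}_2^2\,\norm{x},\qquad
  \Bigl\lVert\sum x_i^\ast x_i\Bigr\rVert_\infty
  =\Bigl\lVert\sum\braket{\check x_i}{\check x_i}\Bigr\rVert
\end{equation}
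for $x,x_1,\dots,x_n\in C_c(G,B)$.

We call $a\in A$ \emph{truncated} iff $a=\varphi(K)$ for some $K$ and some
continuous $\varphi\colon\R\to\R$ that vanishes near $0$. Truncated elements
span a dense subspace of $A$. Given $\delta>0$, let
$r(t)\defeq t/\max\{t^2,\delta^2\}$, so that $\norm{r(K)}\le\delta^{-1}$, and
let
$$
A(K,\delta)\defeq\{z\in A\mid Kr(K)z=z=zKr(K)\}.
$$
This is a $C^\ast$-subalgebra of $A$. If $\varphi$ vanishes on
$[-\delta,\delta]$, it contains $\varphi(K)$ and $\varphi(K)A\varphi(K)$.

We use the following results from Sections 5 and~6 of~\cite{meyer}. An
\emph{essential concrete module} in $\E$ is a closed subspace
$\F\subseteq\AdjG(\EL,\E)$ such that $\F A\subseteq\F$, $\F^\ast\F\subseteq A$,
and $\F(\EL)$ spans a dense subspace of $\E$.
\begin{enumerate}[(M1)]
\item Essential concrete modules $\F$ in $\E$ correspond bijectively to dense,
complete, relatively continuous subspaces, by
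$\RC=\{\xi\in\E_\si\mid\KET{\xi}\in\F\}$. They satisfy
$\F\otimes_A\EL\cong\E$. Every Hilbert $A$-module $\F$ is an essential concrete
module in $\F\otimes_A\EL$.
\item For such $\F$, the map $\Adj(\F)\to\AdjG(\E)$ is injective and
non-degenerate on $\Comp(\F)$. Its range consists of the operators $t$ with
$t\F\subseteq\F$ and $t^\ast\F\subseteq\F$.
\item Let $\RC_0\subseteq\E$ be a dense subspace. Suppose that for all
$\xi,\eta\in\RC_0$ there is $z\in A$ with
$\braket{\KET{\xi}f}{\KET{\eta}f'}=\braket{f}{zf'}$ for $f,f'\in C_c(G,B)$.
Then $\RC_0$ is contained in a complete, relatively continuous subspace.
\end{enumerate}

We also need two general facts about Hilbert modules. First, a bounded
$B$-linear map $t$, adjointable or not, satisfies
$\braket{t\xi}{t\xi}\le\norm{t}^2\braket{\xi}{\xi}$ \cite{paschke}. So it
induces a bounded map $t\otimes1$ on tensor products. Secondly, each bounded
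linear functional $\ell$ on $\E$ satisfies
\begin{equation}\label{eq:functional}
  \lvert\ell(\xi)\rvert^2\le\phi(\braket{\xi}{\xi})\qquad\forall\ \xi\in\E
\end{equation}
for some positive functional $\phi$ on $B$. To see this, extend $\ell$ to the
linking algebra and write it as a matrix coefficient of a representation. Let
$(\pi_u,\Hils_u)$ be the universal representation of $B$. By
\eqref{eq:functional} and the Hahn--Banach theorem, a closed submodule
$\E_0\ne\E$ has $\E_0\otimes_B\Hils_u\ne\E\otimes_B\Hils_u$; compare
\cite{kaad-lesch}. It is useful to replace $\Hils_u$ by a more symmetric space.

\begin{lemma}\label{lem:standard}
There are a covariant representation $(\pi,U)$ on a Hilbert space $\Hils$ and
an anti-unitary involution $J$ with $JU_g=U_gJ$ and $J\pi(B)''J=\pi(B)'$, such
that suitable multiples of $\E\otimes_B\Hils$ and $\E\otimes_B\Hils_u$ are
unitarily isomorphic for all Hilbert $B,G$-modules $\E$. The isomorphism is
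natural for bounded, equivariant, $B$-linear maps.
\end{lemma}

\begin{proof}
Let $B$ act on $L^2(G,\Hils_u)$ by $(bv)(g)\defeq\pi_u(\beta_g(b))v(g)$. This
is covariant for the right regular representation, so $G$ acts continuously on
the von Neumann algebra generated by $B$. Let $(\Hils,J)$ be the standard form
of this algebra and $U$ the canonical implementation of the action
\cite{haagerup:standard}. The representations of $B$ on $\Hils$ and
$L^2(G,\Hils_u)$ are quasi-equivalent and thus have unitarily equivalent
multiples. Finally, sending $\xi\otimes v$ to the function
$g\mapsto\gamma_g(\xi)\otimes v(g)$ defines a natural unitary from
$\E\otimes_BL^2(G,\Hils_u)$ onto $L^2(G,\E\otimes_B\Hils_u)$.
\end{proof}

We fix these data. On $\E\otimes_B\Hils$ we have a normal representation
$c\mapsto1\otimes c$ of $\pi(B)'$ and the unitaries $\gamma_g\otimes U_g$. The
operators $1\otimes J\pi(b)J$ and $\gamma_g\otimes U_g$ form a covariant
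representation $\sigma_\E$ of $(B,G)$ on the complex conjugate of
$\E\otimes_B\Hils$.

Let $\rho$ be the representation $a\mapsto a\otimes1$ of $A$ on
$\EL\otimes_B\Hils=L^2(G,\Hils)$. The anti-unitary
$(\tilde J\zeta)(g)\defeq\Delta(g)^{-1/2}U_gJ\zeta(g^{-1})$ transforms
$1\otimes J\pi(b)J$ into multiplication by $g\mapsto\pi(\beta_g(b))$, and
$\gamma\otimes U$ into the right regular representation. Hence
\begin{equation}\label{eq:sigma}
  \sigma_\EL\cong\rho.
\end{equation}
The commutation theorem for crossed products~\cite{haagerup:dual} says that
$\rho(A)'$ is generated by $1\otimes\pi(B)'$ and the unitaries
$\gamma_g\otimes U_g$.

\section{Almost orthogonal sequences}
\label{sec:orthogonal}

Let $D$ be a $C^\ast$-algebra with a sequence of continuous seminorms $p_k$
that separates points. A sequence $(y_n)$ in $D$ is called \emph{null} iff it
is bounded and $\lim_np_k(y_n)=0$ for all $k$.

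\begin{lemma}\label{lem:orthogonal}
Suppose that $(cy_n)$ and $(y_nc)$ are null whenever $(y_n)$ is null and
$c\in D$. If some null sequence does not tend to zero in norm, then there is a
null sequence $(y_n)$ with $\norm{y_n}=1$ and
\begin{equation}\label{eq:cotlar}
  \Bigl\lVert\sum\lambda_ny_n\Bigr\rVert\le2\max\lvert\lambda_n\rvert
\end{equation}
for all finitely supported scalar sequences $(\lambda_n)$.
\end{lemma}

\begin{proof}
Let $D^+$ be the unitization. We first prove the following claim, using only
the hypothesis on right multiplication. If $(z_n)$ is null and $\norm{z_n}=1$,
then the algebraic right ideal $\sum z_nD^+$ contains a null sequence $(y_n)$
with $\norm{y_n}=1$ and $\lim_m\norm{y_my_n^\ast}=0$ for each $n$.

Consider the closed two-sided ideal
$$
I\defeq\{d\in D\mid\lim\norm{z_ncd}=0\text{ for all }c\in D^+\}.
$$
If $D/I$ is infinite-dimensional, it has a self-adjoint element with infinite
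spectrum. Functional calculus for a self-adjoint lift gives pairwise orthogonal
positive elements $d_k\in D\setminus I$. Choose $c_k\in D^+$ with
$\limsup_n\norm{z_nc_kd_k}>0$. The sequence $(z_nc_kd_k)_n$ is null. Normalizing
one of its terms, we get $y_k$ of norm one with $p_j(y_k)\le1/k$ for $j\le k$.
Then $y_ky_l^\ast=0$ for $k\ne l$.

Now let $D/I$ be finite-dimensional. No subsequence of $(z_n)$ converges in
norm, since all $p_k$ would vanish on the limit. Passing to a subsequence, we
may assume that $\inf_{n\ne m}\norm{z_n-z_m}>0$ and that $(z_n)$ converges in
$D/I$. Put $w_n\defeq z_{2n}-z_{2n+1}$. As $w_n\to0$ in $D/I$, there are
positive contractions $u_n\in I$ with $\norm{w_n-w_nu_n}\to0$. The sequence
$y_n\defeq w_nu_n$ is null, and $\liminf\norm{y_n}>0$. Since $y_n^\ast\in I$,
we have $\lim_m\norm{y_my_n^\ast}=\lim_m\norm{w_my_n^\ast}=0$. Normalizing
proves the claim.

The mirror image of the claim gives a null sequence $(z_n)$ of norm one with
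$\lim_m\norm{z_n^\ast z_m}=0$ for each $n$. Adjoin the seminorms
$y\mapsto\norm{z_n^\ast y}$ to the family $(p_k)$. Then $(z_n)$ remains null,
and right multiplication still preserves null sequences. Apply the claim to
$(z_n)$ and the larger family. As $y_n\in\sum z_jD^+$, the resulting sequence
also satisfies $\lim_m\norm{y_n^\ast y_m}=0$. For a subsequence, both
$\norm{y_n^\ast y_m}$ and $\norm{y_ny_m^\ast}$ are at most $4^{-m}$ for
$1\le n<m$. The Cotlar--Stein lemma \cite[Chapter~VII]{stein} now
gives~\eqref{eq:cotlar}.
\end{proof}

\section{Uniqueness of relatively continuous subspaces}
\label{sec:unique}

Strong convergence of operators on a Hilbert module means pointwise convergence
in norm.

\begin{lemma}\label{lem:kaplansky}
Every bounded, equivariant, $B$-linear map $t\colon\EL\to\EL$ is a strong limit
of a bounded net in $A$.
\end{lemma}

\begin{proof}
On $\EL\otimes_B\Hils$, the operator $t\otimes1$ commutes with
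$1\otimes\pi(B)'$ and $\gamma\otimes U$. Hence it belongs to $(A\otimes1)''$.
By Lemma~\ref{lem:standard}, this also holds on $\EL\otimes_B\Hils_u$.
Kaplansky's density theorem yields $x_i\in A$ with $\norm{x_i}\le\norm{t}$ and
$x_i\otimes1\to t\otimes1$ strongly on that space. By~\eqref{eq:functional},
$x_if\to tf$ weakly in the Banach space $\EL$ for each $f$. A convex set of
operators has the same closure for pointwise weak and pointwise norm
convergence.
\end{proof}

\begin{theorem}\label{the:unique}
The following assertions are equivalent:
\begin{enumerate}[(i)]
\item each Hilbert $B,G$-module has at most one dense, complete, relatively
continuous subspace;
\item the functor~\eqref{eq:functor} is full;
\item for all $a\in A$ and $\varepsilon>0$ there is $C$ with
\begin{equation}\label{eq:unique}
  \norm{xa}\le\varepsilon\norm{x}+C\norm{x}_2\qquad\forall\ x\in C_c(G,B);
\end{equation}
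\item if $\F$ is an essential concrete module in $\E$ and $t\colon\EL\to\E$ is
bounded, equivariant, and $B$-linear, then $tA\subseteq\F$.
\end{enumerate}
If they hold, then each square-integrable module $\E$ has a dense, complete,
relatively continuous subspace, namely
$\{\xi\in\E_\si\mid\BRAKET{\xi}{\xi}\in A\}$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). If $\F$ is an essential concrete module in $\E$, then so
is $u\F$ for each unitary $u\in\AdjG(\E)$. Hence $u\F=\F$, and
$\Adj(\F)=\AdjG(\E)$ by (M2). Applied to direct sums $\F_1\oplus\F_2$, this
gives fullness. This argument is from~\cite{meyer}.

(ii)$\Rightarrow$(iii). The elements $a$ for which~(iii) holds form a closed
subspace. So if~(iii) fails, it fails for some $\varepsilon>0$ and some
truncated $a\in D\defeq A(K,\delta)$. We get $x_n\in C_c(G,B)$ with
$\norm{x_n}=1$, $\norm{x_na}>\varepsilon$, and $\norm{x_n}_2\to0$. Since
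$\norm{x_n\check y}\le\norm{x_n}_2\norm{y}_I$, we have $x_n\to0$ strongly. Thus
$ax_n^\ast x_na\in D$ tends to zero strongly, but not in norm.

Put $p(y)\defeq\norm{y\check K}+\norm{y^\ast\check K}$ for $y\in D$. We have
\begin{equation}\label{eq:onevector}
  y=yKr(K),\qquad yK\check x=(y\check K)\ast x
  \qquad\forall\ y\in D,\ x\in C_c(G,B).
\end{equation}
Hence $p$ is a norm, and a bounded sequence $(y_n)$ in $D$ is null for $p$ iff
$y_n\to0$ and $y_n^\ast\to0$ strongly. Lemma~\ref{lem:orthogonal} applies and
yields $y_n\in D$ of norm one with~\eqref{eq:cotlar}. We may assume
$p(y_n)\le2^{-n}$. Averaging over signs in~\eqref{eq:cotlar} gives
$\sum_{n\le m}y_n^\ast y_n\le4$. By~\eqref{eq:onevector}, $(y_nKf)_n$ belongs
to $\EL^\infty=\ell^2(A)\otimes_A\EL$ for $f\in C_c(G,B)$, and hence for all
$f\in\EL$. Therefore $tf\defeq(y_nf)_n=(y_nKr(K)f)_n$ defines a bounded
equivariant map $\EL\to\EL^\infty$. It is adjointable, with
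$t^\ast(f_n)=\sum y_n^\ast f_n$. By~(ii), $t$ comes from an operator
$A\to\ell^2(A)$. Evaluating this operator at $Kr(K)$, we get
$(y_n)\in\ell^2(A)$. This contradicts $\norm{y_n}=1$.

(iii)$\Rightarrow$(iv). By continuity, \eqref{eq:unique} implies
$\norm{xKa}\le\varepsilon\norm{xK}+C\norm{x\check K}$ for all $x\in A$. The
elements $Ka$ are dense in $A$. So if a bounded net $(x_i)$ in $A$ tends to
zero strongly, then $\norm{x_ia}\to0$ for all $a\in A$. Applying this to
$(\zeta_i-\zeta_j)^\ast(\zeta_i-\zeta_j)$, we obtain:
\begin{equation}\label{eq:limit}
  \text{if $s$ is a strong limit of a bounded net $(\zeta_i)$ in $\F$, then
  $sA\subseteq\F$.}
\end{equation}
Together with Lemma~\ref{lem:kaplansky}, this proves~(iv) for $\F=A$. For
general $\F$, it follows that $\eta^\ast ta\in A$ for $\eta\in\F$, $a\in A$.
Thus $u_ita\in\F$ for an approximate identity $(u_i)$ of $\Comp(\F)$. As
$u_i\to1$ strongly on $\E$, \eqref{eq:limit} yields $taA\subseteq\F$. Hence
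$tA\subseteq\F$.

(iv)$\Rightarrow$(i). Two essential concrete modules in $\E$ satisfy
$\F'=\F'A\subseteq\F$, and conversely.

Finally, let $\E$ be square-integrable. By~(iv),
$\BRAKET{\xi}{\eta}A\subseteq A$ for all $\xi,\eta\in\E_\si$. So the closed
linear span $\F$ of $\KET{\E_\si}A$ is an essential concrete module. If
$\BRAKET{\xi}{\xi}\in A$, then $\KET{\xi}=\lim\KET{\xi}u_j\in\F$ for an
approximate identity $(u_j)$ of $A$. Conversely, $\KET{\xi}\in\F$ implies
$\BRAKET{\xi}{\xi}\in A$. Now use (M1).
\end{proof}

\section{Asymptotically proper coefficients}
\label{sec:decay}

\begin{definition}
A $G$-$C^\ast$-algebra $B$ is \emph{asymptotically proper} iff for all
$a,b\in A$ and $\varepsilon>0$, the estimate~\eqref{eq:ap} holds for some
compact $\Omega\subseteq G$.
\end{definition}

In this section and the next one, we assume that $B$ is asymptotically proper.

Let $S$ be a compact, symmetric neighborhood of $1\in G$. For compact
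$\Omega\subseteq G$, put $\Omega_n\defeq S^n\Omega S^n$. There is a constant
$c\ge1$, \emph{depending only on $S$}, such that
\begin{equation}\label{eq:growth}
  \norm{x}_I\le C_\Omega\,c^n\norm{x}_\infty
  \qquad\text{if $\supp x\subseteq\Omega_n$.}
\end{equation}
Indeed, choose a finite set $F$ with $S^2\subseteq FS$. Then
$\Omega_n\subseteq F^{n-1}S\Omega S(F^{-1})^{n-1}$ for $n\ge1$, and likewise
for $\Omega_n^{-1}$. So we may take
$c=\lvert F\rvert^2\max\{1,\max_{g\in F}\Delta(g)^{-1}\}$. Below, $S$ is always
chosen to contain the supports of the elements $K$ under consideration.

\begin{lemma}\label{lem:decay}
Let $a,b\in A$ be truncated. Then $\norm{axb}\le C\norm{x}_\infty$ for all
$x\in C_c(G,B)$. For each $\varepsilon>0$ there is a compact subset of $G$ such
that $\norm{axb}\le\varepsilon\norm{x}_\infty$ if $x$ vanishes on it.
\end{lemma}

\begin{proof}
Let $a\in A(K_1,\delta)$ and $b\in A(K_2,\delta)$. Choose $\Omega$ such that
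$\norm{K_1xK_2}\le\delta^2(2c)^{-1}\norm{x}$ if $x$ vanishes on $\Omega$. If
$x$ vanishes on $\Omega_n$, then $K_1xK_2$ vanishes on $\Omega_{n-1}$. By
induction, $\norm{K_1^nxK_2^n}\le\delta^{2n}(2c)^{-n}\norm{x}$. Since
$a=ar(K_1)^nK_1^n$ and $b=K_2^nr(K_2)^nb$, we get
\begin{equation}\label{eq:exp}
  \norm{axb}\le\norm{a}\norm{b}(2c)^{-n}\norm{x}
  \qquad\text{if $x$ vanishes on $\Omega_n$.}
\end{equation}
Choose continuous functions $\chi_n\colon G\to[0,1]$ that are $1$ on $\Omega_n$
and supported in $\Omega_{n+1}$. For any $x\in C_c(G,B)$ and $m<N$, write
$$
(1-\chi_m)x=\sum_{n=m}^{N-1}(\chi_{n+1}-\chi_n)x+(1-\chi_N)x,
$$
with pointwise products, and multiply by $a$ and $b$. By \eqref{eq:growth}
and~\eqref{eq:exp}, the $n$th term contributes at most $C2^{-n}\norm{x}_\infty$.
The last term contributes at most $C(2c)^{-N}\norm{x}_I$, which tends to zero.
Thus $\norm{a((1-\chi_m)x)b}\le C2^{-m}\norm{x}_\infty$. This is the second
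assertion. The first one follows because
$\norm{\chi_0x}\le C\norm{x}_\infty$.
\end{proof}

The algebra $A$ does not act on a general Hilbert $B,G$-module. Therefore, we
need to know that truncated elements belong to $L^I$.

\begin{lemma}\label{lem:integrable}
We have $A(K,\delta)\subseteq L^I$, with $\norm{z}_I\le C\norm{z}$ for
$z\in A(K,\delta)$. For each $\theta\in(0,1)$ there are a compact set $\Omega$
and a constant $C$ such that every $z\in A(K,\delta)$ has approximations
$y_n\in C_c(G,B)$ with
$$
\supp y_n\subseteq\Omega_n,\qquad\norm{z-y_n}_I\le C\theta^n\norm{z}.
$$
\end{lemma}

\begin{proof}
We claim that for each $\varepsilon>0$ there is a compact set $\Omega$ such
that, for all $x\in A$, the element $KxK$ is within $\varepsilon\norm{x}$ of a
continuous function supported in $\Omega$. As $\varepsilon$ is arbitrary, it
suffices to treat contractions $x\in C_c(G,B)$. We make three approximations,
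each uniform in $x$. First, choose a truncated contraction $a=\varphi(K)$ with
$aK$ close to $K$, and replace $KxK$ by $aKxKa$. Secondly,
$\norm{KxK}_\infty\le\norm{K}_2^2$ by~\eqref{eq:sup}. So
Lemma~\ref{lem:decay} provides $\chi\in C_c(G)$ such that $aKxKa$ is close to
$a(\chi\cdot KxK)a$. Thirdly, the elements $\chi\cdot KxK$ are bounded in $A$,
so we may replace $a$ by a nearby $a'\in C_c(G,B)$. The support of
$a'(\chi\cdot KxK)a'$ lies in a fixed compact set. This proves the claim.

By induction, $K^nxK^n=v_n+w_n$ with $v_n\in C_c(G,B)$ supported in $\Omega_n$
and $\norm{w_n}\le\varepsilon^n\norm{x}$. Indeed, start with $v_0=0$, and apply
the claim to $Kw_nK$ in the induction step.

Take $\varepsilon\defeq\theta\delta^2/c$. For $z\in A(K,\delta)$, put
$z'\defeq r(K)zr(K)$. Then $z=Kz'K$ and $z'=K^nx_nK^n$ with
$\norm{x_n}\le\delta^{-2n-2}\norm{z}$. Hence there are $v_n\in C_c(G,B)$
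supported in $\Omega_n$ with $v_0=0$ and
$\norm{z'-v_n}\le\delta^{-2}(\theta/c)^n\norm{z}$. Put $y_n\defeq Kv_nK$. By
\eqref{eq:sup} and~\eqref{eq:growth},
$$
\norm{y_{n+1}-y_n}_I\le Cc^n\norm{v_{n+1}-v_n}\le C\theta^n\norm{z}.
$$
So $(y_n)$ converges in $L^I$, and its limit in $A$ is $z$. All assertions
follow after replacing $\Omega$ by $\Omega_1$.
\end{proof}

\begin{lemma}\label{lem:nonzero}
A $\ast$-representation $\sigma$ of $L^I$ that annihilates all truncated
elements is zero.
\end{lemma}

\begin{proof}
Let $\norm{K}_I\le1$ and $0<\delta<1$. Choose a continuous
$\varphi\colon\R\to[0,1]$ that vanishes on $[-\delta/2,\delta/2]$ and is $1$
outside $[-\delta,\delta]$. Lemma~\ref{lem:integrable} gives $y_n$ supported in
$\Omega_n$ with $\norm{\varphi(K)-y_n}_I\le C\delta^n$. We may assume
$1\in\Omega$. Now
$$
K^{n+2}-K^{n+2}\varphi(K)
=K(K^n-K^ny_n)K+K^{n+1}\bigl(y_n-\varphi(K)\bigr)K.
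$$
The second summand has $I$-norm at most $C\delta^n$. The first one is supported
in $\Omega_{2n+1}$, and $\norm{K^n-K^ny_n}\le C\delta^n$. By \eqref{eq:sup}
and~\eqref{eq:growth}, its $I$-norm is at most $C(c^2\delta)^n$. Since
$K^{n+2}\varphi(K)$ is truncated, $\norm{\sigma(K)}^{n+2}\le C(c^2\delta)^n$
for all $n\ge1$. Thus $\norm{\sigma(K)}\le c^2\delta$. As $c$ is independent of
$\delta$, we get $\sigma(K)=0$.
\end{proof}

\begin{proposition}\label{pro:regular}
Every covariant representation of $(B,G)$ is contained in a multiple of $\rho$.
In particular, the full and reduced crossed products agree.
\end{proposition}

\begin{proof}
By Zorn's lemma and Lemma~\ref{lem:standard}, it suffices to find a non-zero
intertwiner from $\EL\otimes_B\Hils_u$ to any non-zero covariant representation
$\sigma$. By Lemma~\ref{lem:nonzero}, there are a truncated $a$ and a vector
$v$ with $w\defeq\sigma(a)v\ne0$. Put $\psi(x)\defeq\braket{w}{\sigma(x)w}$.
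Lemmas \ref{lem:integrable} and~\ref{lem:decay} yield
$$
\lvert\psi(x)\rvert\le C\norm{axa}_I\le C\norm{axa}\le C\norm{x}_\infty
\qquad\forall\ x\in C_c(G,B).
$$
Consider the values $x(1)$ of all finite sums $x=\sum x_i^\ast x_i$ with
$x_i\in C_c(G,B)$ and $\psi(x)=1$. They form a convex set of positive elements
of $B$, which has positive distance from $0$ by~\eqref{eq:sup}. Hence some
bounded Hermitian functional is at least $1$ on this set. The same holds for
its positive part $\phi$. Therefore,
$$
\norm{\sigma(x)w}^2\le\phi(\braket{\check x}{\check x})
\qquad\forall\ x\in C_c(G,B).
$$
Let $v_\phi\in\Hils_\phi\subseteq\Hils_u$ be the GNS vector of $\phi$. Then
$\check x\otimes v_\phi\mapsto\sigma(x)w$ extends to a non-zero bounded
operator on $\EL\otimes_B\Hils_\phi$. It is an intertwiner
by~\eqref{eq:formulas}.
\end{proof}

\section{Existence of relatively continuous subspaces}
\label{sec:exist}

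We still assume that $B$ is asymptotically proper. Let $\E$ be a Hilbert
$B,G$-module. Let $\RC_0$ be the linear span of the vectors $\xi\ast(ax)$ with
$\xi\in\E$, truncated $a$, and $x\in C_c(G,B)$. These vectors are defined
because $a\in L^I$.

\begin{lemma}\label{lem:dense}
The subspace $\RC_0$ is dense in $\E$.
\end{lemma}

\begin{proof}
For $x\in C_c(G,B)$, the vectors $(\eta\ast x)\cdot b$ and
$\gamma_g(\eta\ast x)$ are again of the form $\eta\ast x'$. So the closure
$\E_0$ of $\RC_0$ is an invariant submodule. Suppose that $\E_0\ne\E$. By
Lemma~\ref{lem:standard} and the remark before it, the orthogonal complement
$\Kils$ of $\E_0\otimes_B\Hils$ in $\E\otimes_B\Hils$ is non-zero. It is
invariant under $\sigma_\E$. Proposition~\ref{pro:regular} and~\eqref{eq:sigma}
give a non-zero bounded operator
$$
T\colon\EL\otimes_B\Hils\to\Kils
$$
that commutes with $\gamma\otimes U$ and $1\otimes J\pi(B)J$, and hence with
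$1\otimes\pi(B)'$.

For a vector $\xi$ in a Hilbert module, let $\Theta_\xi$ be the operator
$v\mapsto\xi\otimes v$ on $\Hils$. Every bounded $\pi(B)'$-linear operator
$\Theta\colon\Hils\to\E\otimes_B\Hils$ lies in the $\sigma$-weak closure $V$ of
$\{\Theta_\xi\mid\xi\in\E\}$. Indeed, $\Theta_\eta^\ast\Theta\in\pi(B)''$, so
that $\Theta_\xi\Theta_\eta^\ast\Theta\in V$. Thus $(k\otimes1)\Theta\in V$ for
all $k\in\Comp(\E)$, and we let $k$ run through an approximate identity.

For $z\in L^I$, define
$$
\Theta\ast z\defeq
\int_G(\gamma_g\otimes U_g)\,\Theta\,\pi\bigl(z(g^{-1})\bigr)U_g^\ast\,dg.
$$
This is $\sigma$-weakly continuous in $\Theta$, being the adjoint of a Bochner
integral on the predual, and $\Theta_\xi\ast z=\Theta_{\xi\ast z}$. Let $z=ax$
with $a$ truncated and $x\in C_c(G,B)$. The range of $\Theta_\xi\ast z$ is
orthogonal to $\Kils$ for all $\xi\in\E$. Hence so is the range of
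$\Theta\ast z$ for all $\Theta\in V$.

Apply this to $\Theta=T\Theta_{\check y}$ with $y\in C_c(G,B)$. Then
$\Theta\ast z=T\Theta_{\check y\ast z}$ has range in $\Kils$ and therefore
vanishes. By~\eqref{eq:formulas} and continuity, $\check y\ast z=ya\check x$.
These vectors span a dense subspace of $\EL$ because the truncated elements
span a dense subspace of $A$. Thus $T=0$, a contradiction.
\end{proof}

\begin{proposition}\label{pro:exist}
The module $\E$ has a dense, complete, relatively continuous subspace that
contains $\RC_0$.
\end{proposition}

\begin{proof}
Let $\xi,\eta\in\E$, let $a,b$ be truncated, and put
$h(g)\defeq\braket{\xi}{\gamma_g\eta}$. Let $(\chi_i)$ be a net of compactly
supported continuous functions $G\to[0,1]$ that is eventually $1$ on each
compact set. Since $h$ is bounded, Lemma~\ref{lem:decay} shows that
$a(\chi_ih)b$ converges to some $z\in A$.

For $k\in C_b(G,B)$ and $u,v\in L^I$, put
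$$
[u,k,v]\defeq\int_G\int_G
\check u(s)^\ast\,\beta_s\bigl(k(s^{-1}t)\bigr)\,\check v(t)\,ds\,dt.
$$
Then $[u,h,v]=\braket{\xi\ast u}{\eta\ast v}$ and $[u,\chi_ih,v]\to[u,h,v]$.
For $k,x,y\in C_c(G,B)$, we have $[ax,k,by]=\braket{a\check x}{kb\check y}$.
This is immediate if $a,b$ are replaced by elements of $C_c(G,B)$, and it
extends to $L^I$ by continuity. Consequently,
$$
\braket{\KET{\xi\ast a}\check x}{\KET{\eta\ast b}\check y}
=[ax,h,by]=\braket{\check x}{z\check y}.
$$
For the vectors $\xi\ast(ax')$ and $\eta\ast(by')$ we get the same identity
with $x'^\ast zy'$ instead of $z$. Now use Lemma~\ref{lem:dense} and (M3).
\end{proof}

\section{The equivalence of categories}
\label{sec:main}

For the converse, we need a supply of Hilbert modules. Let
$v_n\in C_c(G,B)$ be self-adjoint with $\norm{\sum_{n\le m}v_n}\le M$ for all
$m$. Suppose that each compact set meets only finitely many of their supports.
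For $f,f'\in C_c(G,B)$, the sum
\begin{equation}\label{eq:deform}
  \braket{f}{f'}'\defeq(M+1)\braket{f}{f'}+\sum_n\braket{f}{v_nf'}
\end{equation}
is finite, and
$\braket{f}{f}\le\braket{f}{f}'\le(2M+1)\braket{f}{f}$. Thus
\eqref{eq:deform} extends to an equivariant inner product on $\EL$. We call the
resulting Hilbert $B,G$-module the \emph{deformation} of $\EL$ by $(v_n)$. The
identity map from $\EL$ to its deformation is bounded, equivariant, and
$B$-linear, but it need not be adjointable.

\begin{theorem}\label{the:main}
Let $G$ be a locally compact group and $B$ a $G$-$C^\ast$-algebra. The
following assertions are equivalent:
\begin{enumerate}[(i)]
\item $B$ is asymptotically proper;
\item each Hilbert $B,G$-module has exactly one dense, complete, relatively
continuous subspace;
\item $\F\mapsto\F\otimes_{\Cred(G,B)}L^2(G,B)$ is an equivalence from the
$C^\ast$-category of Hilbert modules over $\Cred(G,B)$ to that of all Hilbert
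$B,G$-modules.
\end{enumerate}
In this case, the subspace in \textup{(ii)} is
$\{\xi\in\E_\si\mid\BRAKET{\xi}{\xi}\in\Cred(G,B)\}$, and the full and reduced
crossed products of $B$ agree.
\end{theorem}

\begin{proof}
Assertions (ii) and~(iii) are equivalent by (M1), (M2), and
Theorem~\ref{the:unique}.

Assume~(i). For truncated $a$, Lemma~\ref{lem:decay} and~\eqref{eq:sup} give
$$
\norm{xa}^2=\norm{ax^\ast xa}\le C\norm{x^\ast x}_\infty=C\norm{x}_2^2.
$$
By density, \eqref{eq:unique} holds for all $a\in A$. So~(ii) and the last two
assertions follow from Theorem~\ref{the:unique} and Propositions
\ref{pro:exist} and~\ref{pro:regular}.

Now assume~(ii) and suppose that~(i) fails. Since $A$ has a self-adjoint
approximate identity in $C_c(G,B)$, condition~\eqref{eq:ap} fails for some
$\varepsilon>0$ and some $a=b=K$. Choose inductively compact, symmetric
neighborhoods $S_n$ of $1$ and contractions $x_n\in C_c(G,B)$ such that
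$\supp K\subseteq S_1$ and
$$
x_n|_{S_n}=0,\qquad\norm{Kx_nK}>\varepsilon,\qquad
S_n^2\cup\supp x_n\subseteq S_{n+1}.
$$
Then $G_0\defeq\bigcup S_n$ is an open subgroup, and each compact subset of $G$
meets $G_0$ in a subset of some $S_n$. Let $A_0$ be the closure of
$C_c(G_0,B)$ in $A$. For $y\in A_0$, put
$$
p_k(y)\defeq\inf\{\norm{y-x}\mid x\in C_c(G_0,B),\ x|_{S_k}=0\}.
$$
If all $p_k(y)$ vanish, then $\braket{f}{yf'}=0$ for $f,f'\in C_c(G,B)$, so
$y=0$. Null sequences for these seminorms are stable under the involution. They
are stable under left and right multiplication by $C_c(G_0,B)$, and hence by
$A_0$.

Choose a truncated $a=\varphi(K)\in A(K,\delta)$ so close to $K$ that
$\norm{ax_na}\ge\varepsilon/2$ for all $n$. Then $(ax_na)$ is a null sequence
in $D\defeq A_0\cap A(K,\delta)$. Let $(y_n)$ be the sequence in $D$ provided
by Lemma~\ref{lem:orthogonal}. Multiplying $y_n$ by $\sqrt{-1}$ if necessary,
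we may assume that $w_n\defeq y_n+y_n^\ast$ has norm at least $1$. Since
$(w_n)$ is null, we may pass to a subsequence and choose self-adjoint
$v_n\in C_c(G_0,B)$ with $\norm{v_n-w_n}\le2^{-n}$ that vanish on $S_{k_n}$,
where each $k_n$ is as large as we please in terms of the earlier choices. We
arrange that $k_n\to\infty$ and that the vectors
$$
f_n\defeq Kv_nK\check K\in C_c(G,B)
$$
have pairwise disjoint supports. They are bounded in $\EL$, and their supports
leave each compact set. Thus $\braket{f_n}{f}\to0$ for all $f\in\EL$.

Let $\E$ be the deformation of $\EL$ by $(v_n)$, with $M=5$, and let
$t\colon\EL\to\E$ be the identity map. By~(ii) and Theorem~\ref{the:unique}(iv),
$tK$ belongs to a concrete module, so it is adjointable. For large $n$,
$$
\braket{f_n}{(tK)^\ast tK\check K}
=6\braket{f_n}{K^2\check K}+\sum_m\braket{f_n}{f_m}
=\braket{f_n}{f_n}.
$$
The left side tends to zero. Hence $\norm{Kv_nK^2}_2=\norm{f_n}\to0$. Now
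\eqref{eq:unique} yields $\norm{Kv_nK^3}\to0$. Therefore
$w_n=r(K)Kw_nK^3r(K)^3$ tends to zero in norm. This contradicts
$\norm{w_n}\ge1$.
\end{proof}

\section{Some counterexamples}
\label{sec:counter}

We first show that spectral properness is not necessary in
Theorem~\ref{the:main}. Let $\Gamma$ be a non-compact, locally compact Abelian
group and $G\defeq\Gamma\times\hat\Gamma$. Let $\lambda_s$ and $m_\chi$ be the
operators of translation and multiplication on $L^2\Gamma$. Conjugation by
$\lambda_sm_\chi$ defines an action of $G$ on $B\defeq\Comp(L^2\Gamma)$. It is
not spectrally proper since the spectrum is a point. By the Stone--von
Neumann--Mackey theorem, $A$ is isomorphic to the compact operators on a
Hilbert space, so $\rho$ is a multiple of the irreducible representation. A
bounded net $(x_i)$ in $C_c(G,B)$ whose supports leave each compact set tends
to zero weakly in $\rho$, and hence in the irreducible representation. Thus
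$\norm{ax_ib}\to0$ for all $a,b\in A$, and $B$ is asymptotically proper.

Non-compact stabilizers are not the only source of examples. Let $\Gamma$ be
discrete and let $B_0$ be \emph{any} $\Gamma$-$C^\ast$-algebra, with the
trivial action of $\hat\Gamma$. Give $B\defeq B_0\otimes\Comp(\ell^2\Gamma)$
the diagonal action of $G$. Let $u_g$ be the canonical unitary multipliers of
$A$. The unitaries $v_\chi\defeq(1\otimes m_\chi)^\ast u_\chi$ form a
representation of the compact group $\hat\Gamma$. They commute with $B$ and all
$u_{\chi'}$, and $u_sv_\chi u_s^\ast=\chi(s)v_\chi$. So their spectral
projections $P_t$, $t\in\Gamma$, sum strictly to $1$ and satisfy
$u_sP_tu_s^\ast=P_{t-s}$. Hence $P_txP_{t'}=0$ if $x$ vanishes on the compact
set $\{t'-t\}\times\hat\Gamma$. Therefore $B$ is asymptotically proper. For
$\Gamma=\Z$ and an irrational rotation on $B_0=C(\T)$, all stabilizers in the
spectrum are compact and all orbits are dense.

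Next we show that square-integrability of all modules is not enough. Like
Fell's non-compact group with countable dual (see~\cite{baggett}), our example
comes from a compact group that acts with countably many orbits. We use affine
maps in order to give \emph{all} orbits positive measure.

\begin{lemma}\label{lem:affine}
There are a compact, metrizable Abelian group $X$ and a continuous action of a
compact, metrizable group $H$ on $X$ by affine maps, such that there are
countably many orbits, all of positive Haar measure, and one orbit $Y$ has
empty interior. Both groups are profinite.
\end{lemma}

\begin{proof}
We construct finite vector spaces $X_n$ over $\mathbb F_2$, groups $H_n$ of
affine bijections of $X_n$, and orbits $Y_n\subseteq X_n$. Start with
$X_0=Y_0=\{0\}$. Given the $n$th stage, put $Z\defeq\mathbb F_2^{n+2}$ and
$X_{n+1}\defeq X_n\times Z^{Y_n}$. Let $H_{n+1}$ consist of all maps
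$$
(x,w)\mapsto(hx,w'),\qquad
w'(hy)\defeq T_yw(y)+\ell_y(x-y)\quad\text{for $y\in Y_n$,}
$$
where $h\in H_n$, $T_y\in GL(Z)$, and $\ell_y\colon X_n\to Z$ is linear. These
maps are affine bijections. They are closed under composition because $hx-hy$
is a linear function of $x-y$. So they form a group that maps onto $H_n$.

If $x\ne y$, then $\ell_y(x-y)$ can be any element of $Z$. Hence the preimage
of an orbit other than $Y_n$ is a single orbit. The preimage of $Y_n$ splits
into two orbits, given by $w(x)=0$ and $w(x)\ne0$. Let $Y_{n+1}$ be the second
one.

Let $X$, $H$, $Y$ be the inverse limits. By compactness, two points of $X$ lie
in the same orbit iff this holds at each stage. So the orbits are $Y$ and the
open sets of points that first leave $Y_n$ at stage $n=1,2,\dots$. The measure
of $Y$ is $\prod_{n\ge0}(1-2^{-n-2})>0$. Its interior is empty because each
point of $Y_n$ has a preimage outside $Y_{n+1}$.
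\end{proof}

\begin{theorem}\label{the:example}
There is an action of a second countable, totally disconnected group $G$ on the
algebra $B$ of compact operators such that all Hilbert $B,G$-modules are
square-integrable, but some non-zero Hilbert $B,G$-module has no relatively
continuous subspace except $\{0\}$.
\end{theorem}

\begin{proof}
Let $H$ act on the discrete group $\hat X$ through the linear parts of its
elements, and put $G\defeq\hat X\rtimes H$. Multiplication by characters and
the action of $H$ define a projective representation $W$ of $G$ on $L^2X$, with
a continuous multiplier $\omega$. Let $G$ act on $B\defeq\Comp(L^2X)$ by
conjugation. The Hilbert $B,G$-modules are the modules $\Comp(L^2X,\Kils)$ for
$\omega$-representations $\Kils$ of $G$. These are the same as covariant
representations of $(C(X),H)$. The module $\EL$ corresponds to a multiple of
the regular $\omega$-representation on $L^2G$, which is the covariant
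representation induced from the representation $L^2X$ of $C(X)$.

Let $\Kils$ be a cyclic covariant representation. Its spectral measure on $X$
is quasi-invariant. Each orbit carries only one non-zero invariant measure
class, which is that of the restricted Haar measure. As there are countably
many orbits, the spectral measure is absolutely continuous. So
$\Kils|_{C(X)}$ is contained in a multiple of $L^2X$. Since $H$ is compact,
$\Kils$ is contained in the representation induced from $\Kils|_{C(X)}$. It
follows that each Hilbert $B,G$-module is a direct summand in a multiple of
$\EL$. Hence it is square-integrable.

Let $P$ be the spectral projection of $X\setminus Y$ on $L^2G$. This set is
open and dense, so $C(X)\rtimes H$ acts faithfully on the range of $P$. The
substitution $\zeta(g)\mapsto W_g^\ast\zeta(g)$ identifies $\EL\otimes_BL^2X$
with $L^2G\otimes L^2X$ in such a way that $G$ acts by the left regular
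$\omega$-representation and
$$
A=J_0\bigl(C(X)\rtimes H\bigr)J_0\otimes\Comp(L^2X).
$$
Here $J_0$ is the modular conjugation, which exchanges the left and right
regular projective representations. It commutes with the central projection
$P$. Thus $A$ acts faithfully on the summand $P\EL$ of $\EL$.

Now let $\E\defeq\Comp(L^2X,L^2Y)$. Every equivariant adjointable operator
$\EL\to\E$ vanishes on $P\EL$. If $\xi\in\E_\si$ and $\BRAKET{\xi}{\xi}\in A$,
it follows that $\BRAKET{\xi}{\xi}=0$. Hence $\xi=0$.
\end{proof}

\section{Spectrally proper coefficients}
\label{sec:proper}

Recall that $B$ is spectrally proper iff any two primitive ideals have
neighborhoods $O_1,O_2$ such that $\{g\mid gO_1\cap O_2\ne\emptyset\}$ is
relatively compact. In that case there is a dense $\ast$-ideal
$B_{\mathrm c}\subseteq B$ such that, for $b,b'\in B_{\mathrm c}$, we have
$bB\beta_g(b')=0$ outside a compact subset of $G$ \cite[Section~9]{meyer}.

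Otherwise, there are positive contractions $b,e\in B$ with
\begin{equation}\label{eq:notproper}
  eb=b,\qquad
  \{g\in G\mid bB\beta_g(b)\ne0\}\text{ is not relatively compact.}
\end{equation}
Indeed, take two primitive ideals that violate the definition. Functional
calculus gives $b,e$ with $eb=b$ and $b$ in neither of them. Let $O$ be the
open set of primitive ideals that do not contain $b$. Then
$gO\cap O\ne\emptyset$ iff $bB\beta_g(b)\ne0$.

Let $G^+$ be the one-point compactification of $G$, with the translation
action. We use minimal tensor products and diagonal actions.

\begin{proposition}\label{pro:tensor}
If $B$ is spectrally proper, then $B\otimes D$ is asymptotically proper for
each $G$-$C^\ast$-algebra $D$. Conversely, if $B\otimes C(G^+)$ is
asymptotically proper, then $B$ is spectrally proper.
\end{proposition}

\begin{proof}
If $b,b'\in B_{\mathrm c}$, then $(b\otimes1)x(b'\otimes1)=0$ for all
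$x\in C_c(G,B\otimes D)$ that vanish on a certain compact set. Since $B$ acts
non-degenerately on the crossed product, the first assertion follows.

The algebra $\Cred(G,B\otimes C(G^+))$ contains $A$ and the ideal
$\Cred(G,B\otimes C_0(G))\cong\Comp(\EL)$, and they multiply as operators on
$\EL$. For $f_1,f_2\in C_c(G,B)$, the rank-one operator
$\lvert f_1\rangle\langle f_2\rvert$ corresponds to a continuous function
supported in $(\supp f_1)^{-1}\supp f_2$.

Assume~\eqref{eq:notproper}. Let $f\defeq k\cdot e$, where $k\in C_c(G)$ is a
unit vector in $L^2G$. For $c_g\in bB\beta_g(b)$ of norm one, put
$x_g\defeq\lvert fc_g\rangle\langle\gamma_gf\rvert$. Then
$\norm{x_g}=\norm{ec_g\beta_g(e)}=1$, and the support of $x_g$ leaves each
compact set as $g\to\infty$. Choose a self-adjoint contraction $a\in A$ with
$\norm{af-f}\le1/4$. Since $a$ is equivariant and $B$-linear,
$\norm{ax_ga-x_g}\le1/2$ for all these $g$. So~\eqref{eq:ap} fails for
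$B\otimes C(G^+)$.
\end{proof}

For $D=\C$, we see that Theorem~\ref{the:main} contains the existence and
uniqueness theorem of \cite[Section~9]{meyer}. From now on, $G$ is discrete. We
view $B$ as a subalgebra of $A$ and write $u_g$ for the unitaries that
implement $\beta_g$.

\begin{theorem}\label{the:discrete}
For a discrete group $G$, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $B$ is spectrally proper;
\item $B$ is asymptotically proper;
\item every Hilbert $B,G$-module is square-integrable.
\end{enumerate}
\end{theorem}

\begin{proof}
Only (iii)$\Rightarrow$(i) remains to be shown. Assume~(iii). A non-zero
projection $p\in B$ is \emph{minimal} iff $pBp=\C p$. We call the ideals
generated by minimal projections \emph{elementary}. Each is isomorphic to some
$\Comp(\Hils_0)$, and distinct ones are orthogonal.

We first show that the stabilizer $\Gamma$ of an elementary ideal
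$I\cong\Comp(\Hils_0)$ is finite. The action of $\Gamma$ on $I$ comes from a
projective representation with some multiplier $\omega$. Let $(W,\Kils)$ be an
irreducible $\omega$-representation. Then $\E_0\defeq\Comp(\Hils_0,\Kils)$ is a
Hilbert $I,\Gamma$-module. The induced module
$\E\defeq\bigoplus_{g\Gamma}g\E_0$ is a $G$-equivariant Hilbert module over the
ideal $\bigoplus_{g\Gamma}\beta_g(I)$, and hence over $B$. By~(iii), some
square-integrable vector has a non-zero component $\xi_0\in\E_0$. Then
$\sum_{g\in\Gamma}W_g\xi_0\xi_0^\ast W_g^\ast$ is bounded. For $v\ne0$ in the
range of $\xi_0$, the map $w\mapsto(\braket{W_gv}{w})_g$ is therefore a
non-zero intertwiner into the regular $\omega$-representation on
$\ell^2\Gamma$. The latter generates a finite von Neumann algebra, so
$\dim\Kils<\infty$. Summing over an orthonormal basis of vectors $w$, we get
$\lvert\Gamma\rvert\norm{v}^2<\infty$.

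Suppose that~(i) fails. Take $b,e$ as in~\eqref{eq:notproper} and let
$D\defeq\overline{bBb}$. For hereditary subalgebras $P,Q\subseteq D$, put
$$
[P,Q]_g\defeq\{z\in Bu_g\mid zz^\ast\in P,\ z^\ast z\in Q\}.
$$
We call $(P,Q)$ \emph{large} iff this space is non-zero for infinitely many
$g$. Thus $(D,D)$ is large. We are going to find distinct $g_n\in G$ and
non-zero elements
\begin{equation}\label{eq:zn}
  z_n\in[D,D]_{g_n}\qquad\text{with}\qquad
  z_n^\ast z_m=z_nz_m^\ast=0\quad\text{for $n\ne m$.}
\end{equation}
Let $\Sigma$ be the set of ideals generated by minimal projections in $D$, and
let $F\defeq\{g\in G\mid g\Sigma\cap\Sigma\ne\emptyset\}$.

Suppose that $F$ is infinite. For any finite sets $F_0\subseteq G$ and
$\Sigma_0\subseteq\Sigma$ there are $g\notin F_0$ and $I$ with
$I,gI\in\Sigma\setminus\Sigma_0$. This is clear if some orbit meets $\Sigma$ in
an infinite set. Otherwise, since stabilizers are finite, only finitely many
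pairs $(g,I)$ with $I,gI\in\Sigma$ have $I$ or $gI$ in $\Sigma_0$, and the
assertion follows as well. By induction we get distinct $g_n$ and distinct
$I_n\in\Sigma$ such that the ideals $g_nI_n$ are distinct and belong to
$\Sigma$. Let $q_n\in I_n$ and $p_n\in g_nI_n$ be minimal projections in $D$.
As $g_nI_n$ is simple, there is a non-zero $z_n\in p_nBu_{g_n}q_n$. These
elements satisfy~\eqref{eq:zn}.

Suppose now that $F$ is finite. Let $(P,Q)$ be large. Choose $g\notin F$,
different from the group elements chosen before, and a non-zero
$z\in[P,Q]_g$. The algebra
$Q_z\defeq\overline{\lvert z\rvert B\lvert z\rvert}\subseteq Q$ is
infinite-dimensional. Otherwise it would contain a minimal projection $q$. Then
$zqz^\ast$ would be a non-zero multiple of a minimal projection in $P$ that
generates the same ideal as $\beta_g(q)$, forcing $g\in F$.

Hence there are pairwise orthogonal positive contractions $k_1,k_2,k_3\in Q_z$
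and non-zero positive $c_i\in Q_z$ with $k_ic_i=c_i$. Let $z=v\lvert z\rvert$
be the polar decomposition in $A^{\ast\ast}$. Then $0\ne vc_i\in[P,Q]_g$, and
the elements $l_i\defeq vk_iv^\ast\in P$ are pairwise orthogonal. Put
$$
P_i\defeq\overline{(1-l_i)P(1-l_i)},\qquad
Q_i\defeq\overline{(1-k_i)Q(1-k_i)}.
$$
We have $P_ivc_i=0=vc_iQ_i$. If $x\in[P,Q]_h$, then
$(1-l_i)x(1-k_i)\in[P_i,Q_i]_h$. These three elements cannot all vanish unless
$x=0$. To see this, decompose $x$ into $4\times4$ blocks, using the support
projections of the $l_j$ and their common complement on the left, and those of
the $k_j$ on the right. Each block is also a block of $(1-l_i)x(1-k_i)$ for
some $i\in\{1,2,3\}$. Therefore some pair $(P_i,Q_i)$ is large. We take $vc_i$
as the next $z_n$ and continue with this pair. This yields~\eqref{eq:zn}.

Normalize $z_n$ and pass to a subsequence, so that the sets
$\{g_n,g_n^{-1}\}$ are disjoint and do not contain $1$. After multiplying $z_n$
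by $\sqrt{-1}$ if necessary, $v_n\defeq z_n+z_n^\ast$ satisfies
$\norm{v_n(g_n)}\ge1$. By~\eqref{eq:zn}, $\norm{\sum_{n\le m}v_n}\le2$. In the
deformation of $\EL$ by $(v_n)$, the vector $\xi\defeq\check e$ satisfies
$$
\braket{\xi}{\gamma_{g_n}\xi}'=(ev_ne)(g_n)=v_n(g_n).
$$
But in a square-integrable module, all functions
$g\mapsto\braket{\xi}{\gamma_g\eta}$ vanish at infinity. This is clear for
$\eta\in\E_\si$ and follows in general by density. We have
contradicted~(iii).
\end{proof}

Finally, we make the uniqueness criterion explicit. For commutative $B$, the
condition below is the integrability of a $G$-space studied in
\cite{rieffel:si,anhuef}.

\begin{proposition}\label{pro:returns}
For a discrete group $G$, the assertions of Theorem~\ref{the:unique} hold iff
for all positive $b_0\in B$ and $t>0$, the number of $g\in G$ with
$\norm{\tau(\beta_g(b_0))}>t$ is bounded uniformly over all irreducible
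representations $\tau$ of $B$.
\end{proposition}

\begin{proof}
Put $b\defeq(b_0-t)_+$, so that we count the $g$ with $\tau(\beta_g(b))\ne0$.
Suppose that there are at most $N$ of them. In the representation of $A$
induced from $\tau$, the matrix of $xb$ has at most $N$ non-zero columns, each
of norm at most $\norm{x}_2\norm{b}$. Hence
$\norm{xb}\le N^{1/2}\norm{b}\norm{x}_2$. This gives~\eqref{eq:unique} for
$a\in bA$, and by density for all $a$.

Conversely, assume~\eqref{eq:unique}. Let $E\colon A\to B$ be the canonical
conditional expectation, so that $\norm{x}_2^2=\norm{E(x^\ast x)}$. Choose
$e\in B$ with $be=b$. Taking $a=e$ and $\varepsilon=1/2$, we get
$\norm{y}\le N\norm{E(y)}$ for some $N$ and all positive
$y\in\overline{bAb}$. Apply this to $sys$ with $s=(E(y)+\eta)^{-1/2}$ and let
$\eta\to0$. This standard device (see~\cite{frank-kirchberg}) gives
$y\le NE(y)$. The inequality extends to positive elements of the corner of the
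von Neumann algebra $M\defeq B^{\ast\ast}\rtimes G$ defined by the support
projection of $b$.

Let $\tau_1,\dots,\tau_k$ be inequivalent representations in the orbit of
$\tau$ that do not annihilate $b$. They correspond to orthogonal minimal
projections $p_i\in B^{\ast\ast}$ in this corner. On $p_1Mp_1$, the expectation
$E$ is a state that is at least $1/N$ on each non-zero projection. Hence
$\dim p_1Mp_1\le N^2$. Each $g$ in the stabilizer of the class of $\tau_1$
contributes a non-zero subspace $p_1B^{\ast\ast}u_gp_1$. So this stabilizer has
at most $N^2$ elements.

Moreover, there are distinct $g_i\in G$ and partial isometries
$w_i\in B^{\ast\ast}u_{g_i}$ from $p_i$ to $p_1$. For $w\defeq\sum w_i$, we
have $\norm{w^\ast w}=k$ and $E(w^\ast w)=\sum p_i$. Thus $k\le N$. Altogether,
$\tau(\beta_g(b))\ne0$ for at most $N^3$ elements $g$.
\end{proof}

For instance, let $\Z$ act on $\R^2\setminus\{0\}$ by $(s,t)\mapsto(2s,t/2)$.
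Orbits visit a given compact set a bounded number of times, but the action is
not proper. So dense, complete, relatively continuous subspaces are unique for
this action, and they exist exactly in the square-integrable modules, but not
in all modules.

\begin{thebibliography}{99}

\bibitem{baggett}
L.~Baggett, \emph{A separable group having a discrete dual space is compact},
J. Funct. Anal. \textbf{10} (1972), 131--148.

\bibitem{buss}
A.~Buss, \emph{Generalized fixed point algebras for coactions of locally
compact quantum groups}, arXiv:1211.3266.

\bibitem{buss-echterhoff}
A.~Buss and S.~Echterhoff, \emph{Rieffel proper actions}, J. Operator Theory
\textbf{75} (2016), 49--73.

\bibitem{buss-meyer}
A.~Buss and R.~Meyer, \emph{Continuous spectral decompositions of Abelian group
actions on $C^\ast$-algebras}, J. Funct. Anal. \textbf{253} (2007), 482--514.

\bibitem{exel}
R.~Exel, \emph{Morita--Rieffel equivalence and spectral theory for integrable
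automorphism groups of $C^\ast$-algebras}, J. Funct. Anal. \textbf{172} (2000),
404--465.

\bibitem{frank-kirchberg}
M.~Frank and E.~Kirchberg, \emph{On conditional expectations of finite index},
J. Operator Theory \textbf{40} (1998), 87--111.

\bibitem{haagerup:standard}
U.~Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand.
\textbf{37} (1975), 271--283.

\bibitem{haagerup:dual}
U.~Haagerup, \emph{On the dual weights for crossed products of von Neumann
algebras I}, Math. Scand. \textbf{43} (1978), 99--118.

\bibitem{halmos}
P.~R. Halmos, \emph{Capacity in Banach algebras}, Indiana Univ. Math. J.
\textbf{20} (1971), 855--863.

\bibitem{huang}
L.~Huang, \emph{Generalized fixed-point algebras for twisted
$C^\ast$-dynamical systems}, arXiv:1504.01464.

\bibitem{anhuef}
A.~an Huef, \emph{Integrable actions and the transformation groups whose
$C^\ast$-algebras have bounded trace}, Indiana Univ. Math. J. \textbf{51}
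(2002), 1197--1233.

\bibitem{kaad-lesch}
J.~Kaad and M.~Lesch, \emph{A local global principle for regular operators in
Hilbert $C^\ast$-modules}, J. Funct. Anal. \textbf{262} (2012), 4540--4569.

\bibitem{meyer}
R.~Meyer, \emph{Generalized fixed point algebras and square-integrable group
actions}, J. Funct. Anal. \textbf{186} (2001), 167--195; arXiv:math/0011076.

\bibitem{paschke}
W.~L. Paschke, \emph{Inner product modules over $B^\ast$-algebras}, Trans.
Amer. Math. Soc. \textbf{182} (1973), 443--468.

\bibitem{rieffel:proper}
M.~A. Rieffel, \emph{Proper actions of groups on $C^\ast$-algebras}, Mappings
of operator algebras, Progr. Math., vol.~84, Birkh\"auser, Boston, 1990,
pp.~141--182.

\bibitem{rieffel:si}
M.~A. Rieffel, \emph{Integrable and proper actions on $C^\ast$-algebras, and
square-integrable representations of groups}, Expo. Math. \textbf{22} (2004),
1--53.

\bibitem{stein}
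E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and
oscillatory integrals}, Princeton University Press, Princeton, 1993.

\end{thebibliography}

\end{document}
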